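\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark}{Remark}

\title{A short proof of the thresholds for the ``Rolling carpet'' strategy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An invasive species with bistable dynamics can be pushed back by killing individuals, or by releasing sterile males, on an interval which moves at constant speed. Almeida, L\'eculier and Vauchelet found a threshold on the size of the interval for the first strategy, and a threshold on the release rate for the second. We give short proofs of both results. For the killing strategy, the threshold and the critical case are read from the sign of one function, which expresses the balance of the flux across the interval. One clause of the original statement is false: the derivative of the critical wave at the right end of the interval does not vanish, and we show that it is negative. We prove all the other assertions, and we need no lower bound on the killing rate.
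\end{abstract}

\textbf{Keywords}: Bistable equations; traveling waves; phase plane.

\textbf{AMS subject classifications}: 35K57, 35C07, 34B40, 92D25.

\section{Introduction}

This article revisits the ``rolling carpet'' method of Almeida, L\'eculier and Vauchelet \cite{ALV}, in which a treatment is applied on an interval of size $L$ that enters the invaded area at a speed $c\le0$. We look for elementary answers to three questions:
\begin{itemize}
\item How large must the treatment be to reverse the invasion?
\item How does this threshold vary with the speed?
\item What happens exactly at the critical size?
\end{itemize}

\subsection{The mathematical models}

Without treatment, the density solves $\partial_tu-\partial_{xx}u=g(u)$, where $g\in C^1([0,1])$ is bistable and favours invasion:
\begin{equation}\label{H1}\tag{H1}
\begin{gathered}
g(0)=g(\alpha)=g(1)=0,\qquad g<0\text{ on }(0,\alpha),\qquad g>0\text{ on }(\alpha,1),\\
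g'(0)<0,\qquad g'(\alpha)>0,\qquad g'(1)<0,\qquad \int_0^1g>0.
\end{gathered}
\end{equation}
We set $G(u)=\int_0^ug$ and call $\beta$ the zero of $G$ in $(\alpha,1)$. Throughout the paper, the profile of the population is a $C^1$, piecewise $C^2$ function with values in $[0,1]$. It is not assumed to be monotone or minimal.

\subsubsection{The killing strategy}

On the treated interval, the reaction term becomes $-\mu u$, with $\mu>0$. In the moving frame, the profile satisfies
\begin{equation}\label{E}
-cu'-u''=g(u)1_{\{x<0,\ x>L\}}-\mu u\,1_{\{0<x<L\}},
\end{equation}
and an eradication wave is a solution of the problem
\begin{equation}\label{P1}\tag{$\mathcal P_1$}
u\text{ solves \eqref{E}},\qquad u(-\infty)=1,\qquad u(+\infty)=0.
\end{equation}
The hypothesis (H2) of \cite{ALV}, namely $g(u)\ge-\mu u$, will not be needed.

\subsubsection{The sterile males strategy}

Sterile males are released at rate $\mathrm M>0$ and die at rate $\mu_s>0$. Their density $m_S$, which is bounded, and the density $f$ of females solve
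\begin{equation}\label{P2}\tag{$\mathcal P_2$}
\left\{\begin{aligned}
&-cf'-f''=g(f,m_S),\\
&-cm_S'-m_S''=\mathrm M1_{\{0<x<L\}}-\mu_sm_S,\\
&f(-\infty)=1,\qquad f(+\infty)=0.
\end{aligned}\right.
\end{equation}
Here $g$ is continuous on $[0,1]\times[0,+\infty)$. From the hypotheses (H3)--(H5) of \cite{ALV} we keep the following:
\begin{equation}\label{HS}\tag{HS}
\begin{gathered}
g(\cdot,0)\text{ satisfies \eqref{H1}},\qquad g(0,m)=0,\\
g\text{ is nonincreasing in }m,\qquad \lim_{m\to+\infty}g(f,m)=-\mu f.
\end{gathered}
\end{equation}

\subsection{Biological motivations}

The two problems model the control of mosquitoes, by an insecticide and by the sterile insect technique respectively. Bistability accounts for the Allee effect: a population which stays below the level $\alpha$ dies out by itself. This suggests that killing at densities below $\alpha$ is wasteful. Inequality \eqref{key} below makes this precise, and it is the main step of our proof.

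\subsection{Main results and comments}

\begin{theorem}\label{T1}
Assume \eqref{H1} and let $\mu>0$. There are $\Lambda_0>0$ and a decreasing bijection $\Lambda:(-\infty,0]\to[\Lambda_0,+\infty)$ with the following properties, for every $c\le0$.
\begin{enumerate}
\item If $0<L<\Lambda(c)$, then \eqref{P1} has no solution. Equation \eqref{E} has solutions with $u(-\infty)=1$, and all of them satisfy $u(+\infty)=1$.
\item If $L>\Lambda(c)$, then \eqref{P1} has a decreasing solution.
\end{enumerate}
Suppose in addition that $g$ is convex on $(0,\alpha)$.
\begin{enumerate}\setcounter{enumi}{2}
\item If $-2\sqrt{g'(\alpha)}<c\le0$, then \eqref{P1} has a decreasing solution for $L=\Lambda(c)$. Every solution for this size satisfies
\[\alpha<u(\Lambda(c))<\beta\qquad\text{and}\qquad u'(\Lambda(c))<0.\]
\item If $c\le-2\sqrt{g'(\alpha)}$, then \eqref{P1} has no solution for $L=\Lambda(c)$. For any choice of solutions $u_L$, $L>\Lambda(c)$, we have $\sup_{L>\Lambda(c)}u_L(L)=\alpha$.
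\end{enumerate}
\end{theorem}

This is \cite[Theorem 1]{ALV} with one correction: \emph{that theorem asserts $u'(\Lambda(c))=0$ in item 3}. Since items 1 and 2 determine $\Lambda$, our result disproves this equality. A wave with $u'(L)=0$ and $\alpha<u(L)\le\beta$ does exist, but for a size strictly larger than $\Lambda(c)$. Section \ref{S4} shows the difference on an explicit example.

The second result contains \cite[Theorem 2]{ALV}.

\begin{theorem}\label{T2}
Assume \eqref{HS}. For $c\le0$ and $L>0$, there is a finite number $\Pi(c,L)$ such that \eqref{P2} has a solution if $\mathrm M>\Pi(c,L)$ and has none if $\mathrm M<\Pi(c,L)$. The function $\Pi$ is nonincreasing in $L$ and, for some $m_0>0$ depending only on $g$,
\begin{equation}\label{Pibound}
\Pi(c,L)\ge m_0\max\Big(\mu_s,\frac{\sqrt{c^2+4\mu_s}}{L}\Big).
\end{equation}
In particular, $\Pi$ tends to $+\infty$ as $L\to0$ or $c\to-\infty$, and has a positive limit as $L\to+\infty$.
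\end{theorem}

The proof of Theorem \ref{T1} in \cite{ALV} combines sub- and super-solutions, the selection of a minimal solution, two sliding arguments and the blocking theorem of \cite{BRR}. We use none of these. We start from the right tail at a height $s$, solve the linear equation across the interval, and measure the mismatch $D(s,L)$ with the left tail. Once $D$ is written in terms of the flux $-u'-cu$, its monotonicity properties follow from the sign of $g$. The same function gives the continuity and strict monotonicity of $\Lambda$, which make it a bijection.

\subsection{State of the art}

The description of monotone fronts by a first order equation, and the speed $2\sqrt{g'(\alpha)}$, are classical \cite{KPP,FM}. We borrow from works such as \cite{EGS} the device of writing this equation for the squared slope, with a positive part.

For $c=0$, Lewis and Keener \cite{LK} obtained the critical size of a gap by joining the two tails with the flow of the gap, and they identified it as a limit point bifurcation. Our matching construction follows their idea. Nadin, Strugarek and Vauchelet \cite{NSV} used a related shooting method for a localized drift. Berestycki, Rodr\'iguez and Ryzhik treated \eqref{P1} with $c=0$. The condition $u'(L)=0$ already appears in their description of the critical size \cite[Theorem 4]{BRR}, and our correction concerns that clause too.

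For moving treatments, the closest work is \cite{ALV}. Bressan, Chiri and Salehi \cite{BCS} studied a different problem, in which the total effort is minimized among controls of arbitrary shape (see also \cite{BT}). They showed by Stokes' formula that optimal controls do not act below the level $\alpha$. Inequality \eqref{key} is an analogue of this fact for a fixed killing rate. Our proof of Theorem \ref{T2} keeps the plan of \cite{ALV}. It is shorter because Theorem \ref{T1} supplies the super-solution and one estimate gives the three limits.

\subsection{Outline of the paper}

Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S2} and \ref{S3}. Each section states its intermediate results, deduces the theorem, and then proves these results. Section \ref{S4} contains the example and Section \ref{S5} some final comments.

\section{Study of the killing strategy}\label{S2}

\subsection{Intermediate results}

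We write $k=-c\ge0$ and $p=-u'$. Outside $[0,L]$, equation \eqref{E} is the system
\begin{equation}\label{free}
u'=-p,\qquad p'=kp+g(u),
\end{equation}
whose orbits in $\{p>0\}$ are the graphs of the solutions of
\begin{equation}\label{orbit}
\frac{d}{du}(p+ku)=-\frac{g(u)}{p}.
\end{equation}
Two of these graphs describe the tails.

\begin{lemma}[Left tail]\label{left}
There is a continuous function $P$ on $[0,1]$, with $P(1)=0$, which solves \eqref{orbit} and satisfies $P\ge\sqrt{2(G(1)-G)}>0$ on $[0,1)$, and has the following property. The solutions of \eqref{free} on $(-\infty,0]$ with $0\le u\le1$ and $u(-\infty)=1$ are exactly those for which $(u(0),p(0))$ lies on the graph of $P$. They are decreasing if $u(0)<1$.
\end{lemma}

\begin{lemma}[Right tail]\label{right}
The problem
\begin{equation}\label{Y}
Y'=-g-k\sqrt{2Y_+}\quad\text{on }[0,1],\qquad Y(0)=0,
\end{equation}
has a unique solution, and $Y\le-G$. Set $Q=\sqrt{2Y_+}$.
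\begin{enumerate}
\item There is $\theta\in[\alpha,\beta]$ such that $Y>0$ on $(0,\theta)$ and $Y<0$ on $(\theta,1]$. The function $Q$ solves \eqref{orbit} on $(0,\theta)$.
\item Let $0<s\le\theta$. Along the solution of \eqref{free} issued from $(s,Q(s))$, $u$ decreases to $0$ as $x\to+\infty$, unless $s=\theta=\alpha$. In that case $u$ is constant.
\item If $g$ is convex on $(0,\alpha)$, then $\theta=\alpha$ if and only if $k\ge2\sqrt{g'(\alpha)}$.
\end{enumerate}
\end{lemma}

Since $G(1)>0$, the two curves are separated:
\begin{equation}\label{sep}
2Y<P^2\ \text{ on }[0,1],\qquad\text{and so}\qquad Q<P\ \text{ on }[0,\theta].
\end{equation}
We extend $P$ by $P(u)=k(1-u)$ for $u\ge1$, and we introduce the fluxes along the tails,
\[\Phi(u)=P(u)+ku,\qquad\Psi(u)=Q(u)+ku.\]
By \eqref{orbit}, $\Phi'=-g/P$ on $(0,1)$ and $\Psi'=-g/Q$ on $(0,\theta)$. Hence \emph{$\Phi$ and $\Psi$ increase on $[0,\alpha]$, and $\Phi$ is nonincreasing on $[\alpha,+\infty)$}, with $\Phi=k$ on $[1,+\infty)$.

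We cross the treated interval from right to left, with the variable $t=L-x$. For $s\in[0,\theta]$, let $v_s$ solve
\[v''+kv'=\mu v,\qquad v(0)=s,\qquad v'(0)=Q(s).\]
Let $\lambda_-<0<\lambda_+$ be the roots of $\lambda^2+k\lambda=\mu$, and put $B(t)=(e^{\lambda_+t}-e^{\lambda_-t})/(\lambda_+-\lambda_-)$. Then $B$ and $B'$ are positive for $t>0$, and
\begin{equation}\label{v}
v_s=sB'+\Psi(s)B,\qquad v_s'=\mu sB+Q(s)B'.
\end{equation}
The mismatch with the left tail is the continuous function
\begin{equation}\label{D}
D(s,L):=v_s'(L)-P(v_s(L))=\Psi(s)+\mu\int_0^Lv_s(t)\,dt-\Phi(v_s(L)).
\end{equation}
The second expression, obtained by integrating the equation of $v_s$, is the flux balance.

\begin{proposition}\label{sign}
For $s\in[\alpha,\theta]$, the function $D(s,\cdot)$ increases on $[0,+\infty)$ with slope at least $\mu\alpha$, and it has a unique zero $T(s)>0$. Moreover,
\begin{equation}\label{key}
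D(s,L)<D(\alpha,L)\qquad\text{for }0\le s<\alpha,\quad L\ge0.
\end{equation}
\end{proposition}

The bound on the slope makes $T$ continuous, and we define
\begin{equation}\label{Lambda}
\Lambda(c)=\min_{\alpha\le s\le\theta}T(s)>0.
\end{equation}
The zeros of $D$ account for all the waves, monotone or not.

\begin{proposition}\label{zeros}
Let $L>0$.
\begin{enumerate}
\item If $D(s,L)=0$, and we are not in the case $s=\theta=\alpha$, then \eqref{P1} has a decreasing solution with $u(L)=s$ and $u'(L)=-Q(s)$.
\item Let $u$ solve \eqref{E} with $u(-\infty)=1$, and suppose that $u$ does not tend to $1$ at $+\infty$. Then $u(L)\le\theta$, and there are $s\in[0,\theta]$ and $\ell\in(0,L]$ such that $D(s,\ell)=0$ and $u(x)=v_s(\ell-x)$ on $[0,L]$.
\item Equation \eqref{E} has a solution with $u(-\infty)=1$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{bij}
The function $\Lambda$ is continuous and strictly decreasing on $(-\infty,0]$, and it tends to $+\infty$ as $c\to-\infty$.
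\end{proposition}

\subsection{Proof of Theorem \ref{T1}}

By Proposition \ref{bij}, $\Lambda$ is a decreasing bijection onto $[\Lambda_0,+\infty)$, where $\Lambda_0=\Lambda(0)$. Fix $c$ and write $\Lambda=\Lambda(c)$. Proposition \ref{sign} shows that
\begin{equation}\label{neg}
D\le0\text{ on }[0,\theta]\times[0,\Lambda],\text{ with equality exactly when $L=\Lambda$ and $s$ minimizes $T$.}
\end{equation}

\textbf{The case $L<\Lambda$.} There is no zero $(s,\ell)$ of $D$ with $\ell\le L$. Item 1 follows from assertions 2 and 3 of Proposition \ref{zeros}.

\medskip
\textbf{The case $L>\Lambda$.} If $s_*$ minimizes $T$, then $D(0,L)=-P(0)<0<D(s_*,L)$. So $D(\cdot,L)$ has a zero in $(0,s_*)$, and Proposition \ref{zeros} gives item 2.

\medskip
By Lemma \ref{right}, items 3 and 4 correspond to $\theta>\alpha$ and $\theta=\alpha$ respectively.

\medskip
\textbf{The critical case with $\theta>\alpha$.} By Proposition \ref{zeros} and \eqref{neg}, a decreasing solution exists for $L=\Lambda$, and every solution satisfies $u(\Lambda)=s_*$ and $u'(\Lambda)=-Q(s_*)$ for some minimizer $s_*$ of $T$. It remains to see that $\alpha<s_*<\theta$.

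Since $P(v_{s_*}(\Lambda))=v_{s_*}'(\Lambda)>0$, we have $\alpha<v_{s_*}(\Lambda)<1$. Thus $\rho(s)=(g/P)(v_s(\Lambda))$ is continuous and positive near $s_*$. For $s<\theta$ close to $s_*$, formulas \eqref{v} and \eqref{D} give
\[
\partial_sD(s,\Lambda)=\Big[\mu B(\Lambda)+\rho(s)B'(\Lambda)\Big]-\frac{g(s)}{Q(s)}\Big[1+\mu\int_0^\Lambda B+\rho(s)B(\Lambda)\Big].
\]
If $s_*=\alpha$, this derivative is positive at $s_*$. If $s_*=\theta$, it tends to $-\infty$ as $s\uparrow s_*$, because $g(\theta)>0=Q(\theta)$. In both cases $D(\cdot,\Lambda)$ takes positive values, against \eqref{neg}. This proves item 3.

\medskip
\textbf{The critical case with $\theta=\alpha$.} By Proposition \ref{zeros} and \eqref{neg}, a solution for $L=\Lambda$ would satisfy $u(\Lambda)=\alpha$ and $u'(\Lambda)=0$. It would then equal $\alpha$ on $[\Lambda,+\infty)$, which is impossible. For $L>\Lambda$, the same proposition gives
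\[u_L(L)=v_{s_L}(\ell_L-L)\le\alpha,\qquad D(s_L,\ell_L)=0,\qquad\Lambda\le\ell_L\le L.\]
As $L\downarrow\Lambda$, every limit point of $s_L$ is a zero of $D(\cdot,\Lambda)$, hence equals $\alpha$. Therefore $u_L(L)\to v_\alpha(0)=\alpha$, which proves item 4.\qed

\begin{remark}
When $\theta>\alpha$, the zero $(\theta,T(\theta))$ of $D$ gives a wave with $u'(L)=0$ and $u(L)=\theta\in(\alpha,\beta]$. This is the wave taken in \cite{ALV} to be the critical one. It has the largest possible value of $u(L)$, but we have just shown that $T(\theta)>\Lambda(c)$.
\end{remark}

\subsection{Study of the tails}

If $u$ is bounded and solves \eqref{free} on a half-line, then $u''-ku'$ is bounded, and so are $u'$ and $u''$ by interpolation. Hence, if $u$ has a limit at infinity, then $(u,p)$ tends to an equilibrium.

\begin{proof}[Proof of Lemma \ref{left}]
The point $(1,0)$ is a saddle of \eqref{free}. A nonconstant solution with $u\le1$ and $u(-\infty)=1$ therefore lies on the branch of its unstable manifold which enters $\{u<1,\ p>0\}$. Since $(p^2/2+G(u))'=kp^2\ge0$, we have $p^2/2\ge G(1)-G(u)$ on this branch. The right-hand side is positive for $0\le u<1$. So $p$ stays positive until the branch crosses $\{u=0\}$, and this arc is the graph of $P$.
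\end{proof}

\begin{proof}[Proof of Lemma \ref{right}]
Peano's theorem gives a solution, which is global because the equation is sublinear. If $Z(0)\ge0$ and $Z'+k\sqrt{2Z_+}\ge-g$, then $(Y-Z)'\le0$ wherever $Y>Z$, and so $Y\le Z$. This comparison gives uniqueness and $Y\le-G$.

\textit{Proof of 1.} On $(0,\alpha)$, we have $Y'>0$ wherever $Y\le0$. As $Y(0)=0$, this forces $Y>0$ on $(0,\alpha)$. On $(\alpha,1)$ we have $Y'<0$, and $Y(\beta)\le0$. This defines $\theta$. Dividing \eqref{Y} by $Q$ gives \eqref{orbit}.

\textit{Proof of 2.} The graph of $Q$ over $(0,\theta)$ is an arc of an orbit. Its end $(0,0)$ is an equilibrium, which is approached as $x\to+\infty$. Its other end $(\theta,0)$ belongs to the orbit unless it is an equilibrium, that is, unless $\theta=\alpha$.

\textit{Proof of 3.} Let $k^2\ge4g'(\alpha)$ and $Z=k^2(\alpha-u)^2/8$. By convexity, on $[0,\alpha]$,
\[Z'+k\sqrt{2Z}=\frac{k^2}{4}(\alpha-u)\ge g'(\alpha)(\alpha-u)\ge-g(u).\]
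Thus $Y(\alpha)\le Z(\alpha)=0$ and $\theta=\alpha$. Conversely, let $\theta=\alpha$ and $r=Q/(\alpha-u)$ on $(0,\alpha)$. From $\Psi\le\Psi(\alpha)=k\alpha$ we get $0<r\le k$, while
\[(\alpha-u)r'=r+\frac{|g(u)|}{(\alpha-u)r}-k\ge2\sqrt{\frac{|g(u)|}{\alpha-u}}-k.\]
If $k<2\sqrt{g'(\alpha)}$, the right-hand side has a positive limit as $u\uparrow\alpha$. Then $r\to+\infty$, a contradiction.
\end{proof}

\subsection{Study of the mismatch}

\begin{proof}[Proof of Proposition \ref{sign}]
Let $s\ge\alpha$. By \eqref{v}, $v_s$ is increasing, so $v_s\ge\alpha$ and $\Phi(v_s(L))$ is nonincreasing in $L$. The bound on the slope follows from \eqref{D}, and $D(s,0)<0$ by \eqref{sep}.

Now let $s<\alpha$. Since $\Psi(s)<\Psi(\alpha)$, formula \eqref{v} gives $s\le v_s\le v_\alpha$ on $[0,L]$. As $\Phi$ increases only on $[0,\alpha]$, and as $Q<P$,
\[\Phi(v_\alpha(L))-\Phi(v_s(L))\le\int_s^\alpha\frac{|g|}{P}<\int_s^\alpha\frac{|g|}{Q}=\Psi(\alpha)-\Psi(s).\]
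Inserting these inequalities in \eqref{D} yields \eqref{key}.
\end{proof}

\subsection{Construction and characterization of the solutions}

\begin{proof}[Proof of Proposition \ref{zeros}]
\textit{Proof of 1.} We have $s>0$ because $D(0,L)<0$. Then $P(v_s(L))=v_s'(L)>0$, so $v_s(L)<1$. The decreasing function $v_s(L-x)$, $0\le x\le L$, joins the tails of Lemmas \ref{left} and \ref{right} with matching derivatives.

\medskip
\textit{Proof of 2.} Consider $H(x)=p(x)^2/2-Y(u(x))$. Lemma \ref{left} and \eqref{sep} give $H(0)>0$. We claim that $H(L)\le0$.

Suppose that $H(L)=\delta>0$. For $x>L$, equations \eqref{free} and \eqref{Y} give $H'=kp\,(p-Q(u))$. This is nonnegative wherever $H>0$, since $|p|\ge Q(u)$ there. Hence $H\ge\delta$ on $[L,+\infty)$. At a point $x>L$ where $0<p<\sqrt{2\delta}$, we then have $Y(u)<0$, so $\alpha<u<1$ and $p'>0$. Consequently, if $p$ were positive at some $x>L$, it would stay above a positive constant afterwards, and $u$ would become negative. So $u$ is nondecreasing on $[L,+\infty)$. Its limit is a zero of $g$ at which $Y\le-\delta$. This limit can only be $1$, which is excluded. The claim follows.

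In particular $Y(u(L))\ge0$, that is, $u(L)\le\theta$. Let $\ell\in(0,L]$ be the first positive zero of $H$, and let $s=u(\ell)$. Then $s\le\theta$ and $|p(\ell)|=Q(s)$. If $p(\ell)<0$, then, as $p(0)\ge0$, the minimum of $u$ on $[0,\ell]$ is reached at a point $x_1<\ell$ with $p(x_1)=0$ and $u(x_1)<\theta$. This gives $H(x_1)\le0$, against the choice of $\ell$. Thus $p(\ell)=Q(s)$, and $u(x)=v_s(\ell-x)$ on $[0,L]$. Finally, $D(s,\ell)=p(0)-P(u(0))=0$.

\medskip
\textit{Proof of 3.} Extend $g$ by $0$ outside $[0,1]$. For $a\in[0,1]$, solve \eqref{E} with $u(0)=a$ and $u'(0)=-P(a)$. The function $e^{-kx}u'$ is nondecreasing where $u>1$ and nonincreasing where $u<0$, so a solution which leaves $[0,1]$ never returns. The values of $a$ for which $u$ exceeds $1$, and those for which $u$ becomes negative, thus form two disjoint open subsets of $[0,1]$. The first contains $1$ and the second contains $0$. By connectedness, some $a$ belongs to neither, and Lemma \ref{left} gives $u(-\infty)=1$.
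\end{proof}

\subsection{Study of $\Lambda(c)$}

\begin{proof}[Proof of Proposition \ref{bij}]
Put $C=\sqrt{-2G(\alpha)}$, so that $Q\le C$ for every $k$. Let $0\le k_1<k_2$, and use the indices $1,2$ for the corresponding objects. The comparison for \eqref{Y} gives $Y_2\le Y_1$. Hence $\theta_2\le\theta_1$ and $(Y_1-Y_2)'=k_2Q_2-k_1Q_1\le C(k_2-k_1)$, so that
\begin{equation}\label{Yk}
0\le Y_1-Y_2\le C(k_2-k_1).
\end{equation}
On $[\alpha,1)$, the difference $d=P_2-P_1$ solves $d'=\omega d-(k_2-k_1)$, where $\omega=g/(P_1P_2)\ge0$. As $d(1)=0$, we find $d(u)=(k_2-k_1)\int_u^1\exp(-\int_u^y\omega)\,dy$. Therefore
\begin{equation}\label{Pk}
0<P_2-P_1\le k_2-k_1\qquad\text{on }[\alpha,1).
\end{equation}

\textit{Continuity.} By \eqref{Yk}, $Q$ depends continuously on $k$. So does $\theta$, the only point where $Y$ changes sign. With \eqref{Pk}, we see that $D$ is continuous in $(k,s,L)$ for $\alpha\le s\le\theta$. Its slope in $L$ is at least $\mu\alpha$, so $T$ is continuous in $(k,s)$, and the minimum \eqref{Lambda} is continuous in $k$.

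\textit{Monotonicity.} Let $s$ minimize $T_2$, let $L=T_2(s)$, and let $v_1,v_2$ be the two functions $v_s$. Their difference $z=v_1-v_2$ satisfies
\[z''+k_1z'-\mu z=(k_2-k_1)v_2'\ge0,\qquad z(0)=0,\qquad z'(0)\ge0.\]
Since $B_1,B_1'\ge0$, Duhamel's formula gives $z,z'\ge0$. The function $P_1$ is nonincreasing on $[\alpha,+\infty)$ and $\alpha<v_2(L)<1$, so
\[P_1(v_1(L))\le P_1(v_2(L))<P_2(v_2(L))=v_2'(L)\le v_1'(L).\]
Thus $D_1(s,L)>0$, and $\Lambda(-k_1)\le T_1(s)<L=\Lambda(-k_2)$.

\textit{Limit.} If $s$ minimizes $T$, then $\alpha\le v_s<1$ on $[0,\Lambda]$, and the flux balance gives
\[k\le\Phi(v_s(\Lambda))=\Psi(s)+\mu\int_0^\Lambda v_s\le C+k\beta+\mu\Lambda.\]
Hence $\mu\Lambda(c)\ge(1-\beta)|c|-C$.
\end{proof}

\section{The sterile male release strategy}\label{S3}

\subsection{Intermediate results}

We keep the notation $k=-c$ and set $\sigma=\sqrt{k^2+4\mu_s}$. The bounded solution of the second equation of \eqref{P2} is
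\begin{equation}\label{mS}
m_S(x)=\mathrm M\int_0^LK(x-y)\,dy,\qquad K(x)=\frac1\sigma e^{(kx-\sigma|x|)/2}.
\end{equation}
It is positive, tends to $0$ at $\pm\infty$, and increases with $\mathrm M$ and $L$. Since $\int_{\mathbb R}K=1/\mu_s$ and $K\le1/\sigma$,
\begin{equation}\label{mbound}
m_S\le\mathrm M\min(1/\mu_s,\,L/\sigma).
\end{equation}

Fix $b\in(\beta,1)$, where $\beta$ is associated with $g(\cdot,0)$. For $m_0>0$ small enough, the function $g_0=g(\cdot,m_0)$ satisfies
\begin{equation}\label{W}
g_0(b)>0\qquad\text{and}\qquad W(f):=\int_f^bg_0>0\quad\text{for }0\le f<b.
\end{equation}
Indeed, these inequalities hold for $g(\cdot,0)$ and persist under small uniform perturbations. We fix such an $m_0$.

A super-solution is a continuous, piecewise $C^2$ function $\psi:\mathbb R\to[0,1]$ such that $k\psi'-\psi''\ge g(\psi,m_S)$ and $\psi'$ has no upward jump. Sub-solutions are defined by reversing both conditions. We use the following classical theorem: if a sub-solution lies below a super-solution, then $kf'-f''=g(f,m_S)$ has a solution between them. See \cite{DH} for bounded intervals; the case of $\mathbb R$ follows by the Arzel\`a--Ascoli theorem.

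\begin{proposition}\label{sterile}
Let $c\le0$ and $L>0$.
\begin{enumerate}
\item If there is a super-solution $\psi$ with $\psi(-\infty)=1$ and $\psi(+\infty)=0$, then \eqref{P2} has a solution.
\item Such a super-solution exists for $\mathrm M$ large enough.
\item If $m_S\le m_0$ on $\mathbb R$, then \eqref{P2} has no solution.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{T2}}

Let $\Pi(c,L)$ be the infimum of the rates $\mathrm M$ for which \eqref{P2} has a solution. It is finite by assertions 1 and 2 of Proposition \ref{sterile}. A solution for $(L,\mathrm M)$ is a super-solution for all larger values of these two parameters. By assertion 1, $\Pi$ is therefore a threshold and is nonincreasing in $L$. Assertion 3 and \eqref{mbound} give \eqref{Pibound}.\qed

\subsection{Existence and nonexistence of the solution $f$}

\begin{proof}[Proof of Proposition \ref{sterile}]
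\textit{Proof of 1.} By \eqref{W}, the solution of $-\chi''=g_0(\chi)$ with $\chi(0)=b$ and $\chi'(0)=0$ satisfies $\chi'=-\sqrt{2W(\chi)}$ until it reaches $0$, at some $x_0>0$. Extend it by $b$ for $x<0$ and by $0$ for $x>x_0$. Translate it to the left until $m_S\le m_0$ and $\psi\ge b$ on its support. It is then a sub-solution below $\psi$. We obtain a solution $f$ with $f(+\infty)=0$ and $z:=\liminf_{x\to-\infty}f(x)\ge b$.

Choose $x_n\to-\infty$ with $f(x_n)\to z$. A subsequence of $f(x_n+\cdot)$ converges in $C^2_{\rm loc}$ to a solution of $kw'-w''=g(w,0)$ with $w\ge w(0)=z$. Thus $g(z,0)=-w''(0)\le0$, which forces $z=1$.

\medskip
\textit{Proof of 2.} Fix $0<\nu<\min(\mu,|\partial_fg(0,0)|)$. On some interval $[0,\varepsilon]$ we have $g(f,m)\le g(f,0)\le-\nu f$. On $[\varepsilon,1]$, Dini's theorem shows that $g(f,m)\to-\mu f$ uniformly. Hence there is $m_1$ such that $g(f,m_1)\le-\nu f$ on $[0,1]$.

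Theorem \ref{T1}, applied to $g(\cdot,0)$ with the killing rate $\nu$, provides a wave $\psi$ of speed $c$ for some size $L_*$. By \eqref{mS}, $m_S\ge m_1$ on $[0,L_*]$ when $\mathrm M$ is large. Then $\psi$ is a super-solution.

\medskip
\textit{Proof of 3.} Let $f$ be a solution, let $p=-f'$, and let $x_1$ be the last point where $f=b$. We have $p'\ge kp+g_0(f)$ and $p(x_1)\ge0$. As $g_0(b)>0$, the function $p$ is positive on a maximal interval $(x_1,x_2)$. On this interval,
\[\big(p^2/2-W(f)\big)'=p\,\big(p'-g_0(f)\big)\ge0,\qquad\text{so}\qquad p^2\ge2W(f).\]
By \eqref{W}, $p$ stays above a positive constant as $x\uparrow x_2$. Hence $x_2=+\infty$ and $f$ becomes negative, a contradiction.
\end{proof}

\section{Numerical illustration}\label{S4}

The correction in Theorem \ref{T1} can be checked with a calculator; the proofs above do not depend on this computation. Take
\[c=0,\qquad\mu=1,\qquad g(u)=u(1-u)(u-\tfrac14),\]
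for which all the hypotheses of \cite[Theorem 1]{ALV} hold. Then $G(1)=1/24$, $\theta=\beta=(5-\sqrt7)/6$, $Q^2=-2G$ on $[0,\beta]$ and $P^2=1/12-2G$. Along $v''=v$, the quantity $v^2-(v')^2$ is constant and $v+v'$ is proportional to $e^t$. So the wave with $u(L)=s$ and $u(0)=a$ is determined by
\[a^2+2G(a)=s^2+2G(s)+\frac1{12},\qquad L=T(s)=\log\frac{a+P(a)}{s+Q(s)}.\]
Rounded to three decimals, these formulas give:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$s=u(L)$ & $\alpha=0.25$ & $0.30$ & $0.36$ & $\beta\approx0.392$\\
\hline
$a=u(0)$ & $0.377$ & $0.410$ & $0.454$ & $0.479$\\
\hline
$u'(L)$ & $-0.068$ & $-0.064$ & $-0.044$ & $0$\\
\hline
$L=T(s)$ & $0.743$ & $0.650$ & $0.597$ & $0.653$\\
\hline
\end{tabular}
\end{center}
The wave with $u'(L)=0$ needs $L\approx0.653$, whereas a decreasing wave already exists for $L\approx0.597$.

\section{Conclusions and perspectives}\label{S5}

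The critical size for the killing strategy is the minimum of the crossing length $T$ over $[\alpha,\theta]$. For any $g$ satisfying \eqref{H1}, a wave exists at this size exactly when $\theta>\alpha$, and the minimum is then reached only inside the interval. Convexity serves only to express the condition $\theta>\alpha$ in terms of the speed. In computations, the rule $u'(L)=0$ gives a size which is sufficient but not optimal, and \eqref{Lambda} can be used instead.

Sterile males diffuse outside the release zone, so the tails of \eqref{P2} do not follow fixed curves of the phase plane. Like \cite{ALV}, we leave aside the critical rate $\mathrm M=\Pi(c,L)$. It would be interesting to know whether a flux balance can also decide this case.

\end{document}
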